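\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\MP}{M_\mathrm{P}}
\newcommand{\YB}{Y_\mathrm{B}}
\newcommand{\Te}{T_\mathrm{eff}}
\newcommand{\tI}{t_\mathrm{I}}
\newcommand{\cs}{c_\mathrm{sph}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Neutrino reheating for arbitrary decay rates:\\[3pt]
a baryon-number floor and a Pauli ceiling\\[5pt] on the spectral index}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.6cm}

\begin{abstract}
When the inflaton reheats the universe through right-handed neutrinos (RHNs), the baryon asymmetry $\YB$ is correlated with the spectral index $n_s$. This correlation has been derived analytically in two limits of the decay rates. We obtain it for arbitrary rates and any number of RHNs, and bound it at both ends, working with momentum-dependent kinetic equations. Without washout, $\YB$ and the CP asymmetry fix the e-fold number $N_k$ independently of the thermal history. With washout and thermal production included, the final $B-L$ is bounded by the comoving energy left by inflation. For decays of the lightest RHN of a hierarchical spectrum this gives $N_k\geq 48.6+\frac16\ln(r/0.01)+\frac13\ln(V_k/\rho_\mathrm{end})$ for every history with non-negative pressure. The bound is sharp in the one-flavor equations, and flavor and spectator effects lower it by less than $0.3$. Pauli exclusion gives an upper bound on $N_k$ that is independent of the inflaton coupling, as long as the inflaton decays perturbatively into RHN pairs. The resulting window is about five e-folds wide. For the Starobinsky potential it is $0.961\lesssim n_s\lesssim0.964$.
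\end{abstract}

\section{Introduction}

Inflation is now tested at a level where a few e-folds matter. The combination of Planck, ACT, SPT and BICEP/Keck data gives~\cite{Balkenhol}
\begin{align}
n_s=0.9682\pm0.0032\,,\qquad r<0.034\quad(95\%~\mathrm{C.L.})\,,\label{eq:data}
\end{align}
and adding DESI data moves the index to $0.9728\pm0.0029$. To compare a potential with these numbers one needs the number of e-folds $N_k$ between the horizon exit of the pivot scale and the end of inflation. It is usually found from entropy conservation, and so depends on the unknown history of reheating~\cite{Liddle,Martin,Cook}.

The universe also carries a conserved baryon number, with baryon-to-entropy ratio~\cite{Planck}
\begin{align}
\YB=(8.72\pm0.08)\times10^{-11}\,.
\end{align}
In leptogenesis~\cite{FY} it comes from the decays of right-handed neutrinos (RHNs). If these are produced by the inflaton~\cite{Lazarides,Asaka}, $\YB$ retains information about reheating.

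Ghoshal, Nanda and Saha explored this numerically for $\alpha$-attractors~\cite{Ghoshal}. Zhang classified the regimes of ``neutrino reheating'', in which the inflaton decays only to RHNs~\cite{Zhang23}, and derived a $\YB$-$n_s$ relation for four potentials~\cite{Zhang25}. That derivation covers the limits $\Gamma_N\gg\Gamma_\phi$ and $\Gamma_N\ll\Gamma_\phi$ of the RHN and inflaton decay rates. It neglects washout and lets the inflaton decay right after inflation, and its predictions use a CP asymmetry $\epsilon=10^{-6}$. More recently, the momentum-resolved decay chain has been solved without washout~\cite{Bernal}, and yields have been obtained regime by regime for three RHNs~\cite{Zhang26}.

In this work we prove three statements that need no division into regimes.
\begin{enumerate}
\item The $\YB$-$N_k$ relation has one form, eq.~\eqref{eq:master}, for all decay rates and any later entropy production. Washout enters through an explicit average.
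\item The comoving $B-L$ is bounded by the initial comoving energy, eq.~\eqref{eq:cost}. This gives a sharp floor on $N_k$, valid for thermal, non-thermal and mixed production.
\item Pauli exclusion bounds the final entropy from below. This gives a ceiling on $N_k$, through eq.~\eqref{eq:Tmax}.
\end{enumerate}

Several ingredients are known. Comoving inflaton number is used to compute yields in refs.~\cite{Bernal,Zhang26}. The upper bound on $\epsilon$~\cite{HMY,DI} gives the familiar estimate $T_\mathrm{RH}\gtrsim10^6$~GeV for non-thermal production~\cite{Asaka,HMY,Zhang26}, and the interplay with thermal production was studied numerically in ref.~\cite{Hahn}. Our floor agrees with that estimate. What is new is that no history, thermal population or flavor dynamics within the equations below can evade it by more than a stated factor. Pauli blocking of inflaton decay is also well known~\cite{Boyanovsky,Garcia}, and the saturated RHN Fermi sphere appears in ref.~\cite{Pauli} and the work it follows. We turn it into an inequality for $N_k$. A ceiling of different origin, from thermal masses, was discussed in ref.~\cite{Kolb}.

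Section~\ref{sec:RH} reduces the dependence of $N_k$ on reheating to one parameter. Section~\ref{sec:NRH} derives the three results, section~\ref{sec:examples} applies them to three potentials, and section~\ref{sec:conclusion} discusses their scope.

\section{Reheating parameters and the $\Te$-$N_k$ relation}\label{sec:RH}

Let $\tI$ be the time from which the inflaton is described by quantities averaged over its oscillations. The comoving energy at that time is
\begin{align}
\cE\equiv a^3\rho\,\big|_{\tI}=\xi\,\rho_\mathrm{end}\,a_\mathrm{end}^3\,.
\end{align}
The factor $\xi$ accounts for the transition from inflation to oscillation. The usual matching at the end of inflation sets $\xi=1$, and we adopt it whenever we quote numbers.

With $s_0$ the present entropy density, define
\begin{align}
\Te\equiv\frac{4\,\cE}{3\,s_0a_0^3}\,.\label{eq:Teff}
\end{align}
If a pressureless era ends suddenly and entropy is conserved afterwards, $\Te$ equals the reheating temperature. For an era of $N_\mathrm{RH}$ e-folds with equation of state $\omega_\mathrm{RH}$, it equals $T_\mathrm{RH}\,e^{3\omega_\mathrm{RH}N_\mathrm{RH}}$. It thus carries the same information as the reheating parameter of ref.~\cite{Martin}. The definition itself assumes no particular history.

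Horizon exit gives $a_\mathrm{end}=k\,e^{N_k}/H_k$, so that
\begin{align}
\Te=\frac{4\,\xi\rho_\mathrm{end}}{3\,S_kH_k^3}\,e^{3N_k}\,,\qquad S_k\equiv\frac{s_0a_0^3}{k^3}=6.80\times10^{80}\,,\label{eq:TN}
\end{align}
for $k/a_0=0.05~\mathrm{Mpc}^{-1}$ and $s_0=2891~\mathrm{cm}^{-3}$. We insert the slow-roll relations $V_k=3\MP^2H_k^2$ and $H_k^2=\pi^2A_s r\MP^2/2$, with $A_s=2.1\times10^{-9}$, and find
\begin{align}
N_k=48.64+\frac16\ln\frac{r}{0.01}+\frac13\ln\frac{V_k}{\xi\rho_\mathrm{end}}+\frac13\ln\frac{\Te}{3.33\times10^6~\mathrm{GeV}}\,.\label{eq:Nk}
\end{align}
Every statement about $\Te$ is therefore a statement about $N_k$, and about $n_s$ once the potential is given.

\section{Neutrino reheating and leptogenesis for arbitrary rates}\label{sec:NRH}

\subsection{Kinetic equations}\label{sec:kin}

We follow $n\leq3$ RHNs with masses $M_i$, energies $E_i=(p^2+M_i^2)^{1/2}$ and occupation numbers $0\leq f_i\leq1$. Time derivatives are taken at fixed comoving momentum $\tilde p=ap$, and $\dd\Pi=2\,\dd^3\tilde p/(2\pi)^3$. The Standard Model (SM) bath is thermal, with $\rho_\mathrm{R}=\pi^2g_*T^4/30$ and $g_*=427/4$. The equations are
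\begin{align}
\dot f_i&=\sigma_i-\gamma_i\,(f_i-f_i^\eq)\,,\qquad f_i^\eq=(e^{E_i/T}+1)^{-1}\,,\label{eq:f}\\
\frac{\dd(a^3\rho_\phi)}{\dd t}&=-3Ha^3P_\phi-\sum_i\int\dd\Pi\,E_i\sigma_i-a^3q_\phi\,,\label{eq:phi}\\
\dot\rho_\mathrm{R}+4H\rho_\mathrm{R}&=q\equiv q_\phi+a^{-3}\sum_i\int\dd\Pi\,E_i\gamma_i\,(f_i-f_i^\eq)\,.\label{eq:R}
\end{align}
The injection rate $\sigma_i(t,p)$, relaxation rate $\gamma_i(t,p)$, inflaton pressure $P_\phi(t)$ and direct heating rate $q_\phi(t)$ are \emph{arbitrary non-negative functions}. This allows for time dilation, Pauli blocking, inverse decays, scatterings and any inflaton decay law. At $\tI$ all the energy is in the inflaton, and there is no asymmetry.

The net comoving number of $N_i$ decays per unit time is $D_i=\int\dd\Pi\,\gamma_i(f_i-f_i^\eq)$. In the one-flavor approximation the comoving $B-L$, denoted $X$, obeys
\begin{align}
\dot X=\sum_i\epsilon_iD_i-WX\,,\label{eq:X}
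\end{align}
with constant CP asymmetries $\epsilon_i$ and an arbitrary washout rate $W(t)\geq0$. Flavor is restored in section~\ref{sec:floor}.

We assume that RHN production and decay are complete before the sphalerons switch off, and write $t=\infty$ for that stage. Baryon number is conserved afterwards, so
\begin{align}
\YB\,s_0a_0^3=\cs X(\infty)\,,\qquad\cs=28/79\,,\label{eq:B}
\end{align}
whatever entropy is released later.

Our main tool is the number of RHNs that are either present or still to be injected,
\begin{align}
Q_i(t)=\int\dd\Pi\,f_i+\int_t^\infty\dd t'\int\dd\Pi\,\sigma_i\,,\qquad\dot Q_i=-D_i\,,\qquad Q_i(\infty)=0\,.
\end{align}
Each RHN has $E_i\geq M_i$. By eq.~\eqref{eq:phi}, the energy injected after time $t$ is at most $a^3\rho_\phi(t)$. The total $a^3\rho$ cannot grow, since the total pressure is non-negative. Hence, with $\rho_N$ the RHN energy density,
\begin{align}
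\sum_iM_iQ_i(t)\leq a^3(\rho_N+\rho_\phi)\leq\cE\qquad\text{for all }t\,.\label{eq:Qbound}
\end{align}

\subsection{One relation for all decay rates}\label{sec:master}

Let $w(t)=\exp(-\int_t^\infty W\dd t')$. The standard solution~\cite{BDP} of eq.~\eqref{eq:X} reads $X(\infty)=-\sum_i\epsilon_i\int w\,\dot Q_i\,\dd t$. Integrating by parts gives
\begin{align}
X(\infty)=\sum_i\epsilon_i\langle Q_i\rangle\,,\qquad
\langle Q\rangle\equiv w(\tI)\,Q(\tI)+\int_{\tI}^\infty Q\,\dot w\,\dd t\,.\label{eq:avg}
\end{align}
The weights are non-negative and add up to $w(\infty)=1$. The final asymmetry is therefore a time average of $\sum_i\epsilon_iQ_i$, and washout only decides which times are sampled.

Now take a quadratic minimum, so that $P_\phi=0$ and the initial number of inflatons is $\cN=\cE/M_\phi$. If a fraction $B_i$ of them ends in $N_iN_i$, then $Q_i(\tI)=2B_i\cN$. Define
\begin{align}
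\epsilon_\mathrm{eff}\equiv\frac{1}{2\cN}\sum_i\epsilon_i\langle Q_i\rangle\,.
\end{align}
Eqs.~\eqref{eq:Teff}, \eqref{eq:TN} and \eqref{eq:B} then give
\begin{align}
\boxed{\;\YB=\frac32\,\cs\,\epsilon_\mathrm{eff}\frac{\Te}{M_\phi}=\frac{2\cs\,\epsilon_\mathrm{eff}}{S_k}\;\frac{\xi\rho_\mathrm{end}}{M_\phi H_k^3}\;e^{3N_k}\,.\;}\label{eq:master}
\end{align}

For $W=0$ we have exactly $\epsilon_\mathrm{eff}=\sum_iB_i\epsilon_i$. This also holds with flavor, because $B-L$ then changes only through the source. The last form of eq.~\eqref{eq:master} contains no lifetime, equation of state or temperature. In particular, the intermediate regime $\Gamma_N\sim\Gamma_\phi$, which ref.~\cite{Zhang25} leaves to numerical integration, lies on the same curve as the two limits. So do all the three-generation branches of ref.~\cite{Zhang26}.

For one RHN of mass $M_N$ and $B_1=1$, write $\epsilon_\mathrm{eff}=\kappa\epsilon$, and let $\cN_\phi(t)$ be the number of surviving inflatons. For any $t_1$, the times $t\leq t_1$ carry total weight $w(t_1)$ and have $Q\geq2\cN_\phi(t_1)$. Together with eq.~\eqref{eq:Qbound}, this shows that
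\begin{align}
w(t_1)\,\frac{\cN_\phi(t_1)}{\cN}\leq\kappa\leq\frac{M_\phi}{2M_N}\,.\label{eq:kappa}
\end{align}

As a check, consider the delayed-decay limit of ref.~\cite{Zhang25}. It has $\ln(M_\phi/2M_N)$ e-folds of relativistic RHNs, so $\Te=T_\mathrm{RH}M_\phi/2M_N$. Eq.~\eqref{eq:master} returns the yield $\frac34\cs\epsilon\,T_\mathrm{RH}/M_N$ used there. The assumption that the inflaton decays immediately is thus not needed for that curve.

\subsection{The floor: an energy bound on $B-L$}\label{sec:floor}

We return to the general system, with any $P_\phi\geq0$ and $q_\phi\geq0$. With flavor, the asymmetry per decay is a Hermitian matrix $\hat\epsilon_i$ with trace $\epsilon_i$. Let $\Lambda$ be a scale such that the trace norms satisfy
\begin{align}
\|\hat\epsilon_i\|_1\leq M_i/\Lambda\qquad\text{for all }i\,.\label{eq:Lambda}
\end{align}

Suppose that only the lightest RHN is populated, and that the others can be integrated out. Let $u$ be the unit vector along its Yukawa couplings, $m_\nu$ the light mass matrix, and $z=m_\nu u^*$. The hierarchical limit of the matrix given in ref.~\cite{Blanchet} is, up to sign conventions,
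\begin{align}
\hat\epsilon=\frac{3M_N}{32\pi v^2}\,i\,(uz^\dagger-zu^\dagger)\,,\qquad v=174~\mathrm{GeV}\,.\label{eq:epshat}
\end{align}
Since $\|uz^\dagger\|_1=|z|\leq m_3$, where $m_3$ is the largest light mass, we may take
\begin{align}
\Lambda=\frac{16\pi v^2}{3m_3}=1.015\times10^{16}~\mathrm{GeV}\;\frac{0.05~\mathrm{eV}}{m_3}\,.\label{eq:DI}
\end{align}
This is the Davidson--Ibarra bound~\cite{HMY,DI} in a form that includes flavor (cf.\ ref.~\cite{Abada}). For other spectra the argument below applies with the appropriate $\Lambda$.

\vspace{0.2cm}\noindent{\bf One flavor}\vspace{0.15cm}

Eqs.~\eqref{eq:Qbound}, \eqref{eq:avg} and \eqref{eq:Lambda} give at once
\begin{align}
|X(\infty)|\leq\frac1\Lambda\Big\langle\sum_iM_iQ_i\Big\rangle\leq\frac{\cE}{\Lambda}\,.\label{eq:oneflavor}
\end{align}

\vspace{0.2cm}\noindent{\bf How much energy the bath can recycle}\vspace{0.15cm}

With flavor, washout can act differently on asymmetries made at different times, and eq.~\eqref{eq:avg} no longer applies. One might then hope to gain by creating and destroying RHNs repeatedly. We show that there is little room for this.

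Write $y_\pm=\max(\pm y,0)$ and $\delta_i=f_i^\eq-f_i$. The net energy absorbed from the bath by underpopulated modes up to time $t$ is
\begin{align}
\Theta=\sum_i\int_{\tI}^t\dd t'\int\dd\Pi\,E_i\gamma_i\,\delta_{i+}\,.
\end{align}
Eq.~\eqref{eq:f} gives $\dot\delta_i=\dot f_i^\eq-\sigma_i-\gamma_i\delta_i$. Since $\sigma_i\geq0$ and $\dot E_i\leq0$,
\begin{align}
\frac{\dd}{\dd t}(E_i\delta_{i+})\leq E_i(\dot f_i^\eq)_+-E_i\gamma_i\delta_{i+}\,.
\end{align}
Initially $\delta_i=0$, so $\Theta\leq\sum_i\int\dd t'\int\dd\Pi\,E_i(\dot f_i^\eq)_+$.

The equilibrium occupation of a comoving mode can grow only when the bath is heated. Indeed, by eq.~\eqref{eq:R},
\begin{align}
\frac{\dd}{\dd t}\ln\frac{E_i}{T}=-H\frac{p^2}{E_i^2}-\frac{\dot T}{T}\geq-H-\frac{\dot T}{T}=-\frac{q}{4\rho_\mathrm{R}}\,,
\end{align}
and therefore $(\dot f_i^\eq)_+\leq T\partial_Tf_i^\eq\;q_+/4\rho_\mathrm{R}$. The heat capacity of a massive RHN is at most that of a massless one, because
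\begin{align}
\int\frac{2\,\dd^3p}{(2\pi)^3}E\,T\partial_Tf^\eq=\int_{M_i}^\infty\frac{\dd E}{\pi^2}\,\frac{pE^3}{T}f^\eq(1-f^\eq)\leq4\cdot\frac74\cdot\frac{\pi^2T^4}{30}\,,
\end{align}
where we used $p\leq E$ and extended the integral down to zero. It follows that
\begin{align}
\Theta\leq\frac{7n}{4g_*}\int_{\tI}^ta^3q_+\,\dd t'=\frac{n}{61}\int_{\tI}^ta^3q_+\,\dd t'\,.\label{eq:Theta}
\end{align}

To close the inequality, write $q_+=q+q_-$. Eqs.~\eqref{eq:f} and \eqref{eq:phi} imply $\dd[a^3(\rho_\phi+\rho_N)]/\dd t\leq-a^3q$, so $\int a^3q\,\dd t'\leq\cE$. The definition of $q$ implies $\int a^3q_-\,\dd t'\leq\Theta$. Hence $\Theta\leq n(\cE+\Theta)/61$, that is,
\begin{align}
\Theta\leq\frac{n\,\cE}{61-n}\,.
\end{align}
Finally, $|D_i|=D_i+2D_{i-}$, where $\int D_i\,\dd t\leq Q_i(\tI)$ and $\sum_iM_i\int D_{i-}\,\dd t\leq\Theta$. With eq.~\eqref{eq:Qbound} we obtain
\begin{align}
\sum_iM_i\int_{\tI}^\infty|D_i|\,\dd t\leq\frac{61+n}{61-n}\,\cE\,.\label{eq:TV}
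\end{align}
For one RHN, thermal recycling adds at most one part in thirty to the initial budget, however large the rates are.

\vspace{0.2cm}\noindent{\bf Flavor coherence}\vspace{0.15cm}

The density-matrix equations~\cite{Blanchet} have the form
\begin{align}
\dot{\hat X}=\sum_i\hat\epsilon_iD_i-i[\hat\Omega,\hat X]-\frac12\{\hat W,\hat X\}-\sum_\alpha\lambda_\alpha[P_\alpha,[P_\alpha,\hat X]]\,,
\end{align}
where $\hat\Omega$ is Hermitian, $\hat W\geq0$, $\lambda_\alpha\geq0$, and the $P_\alpha$ are flavor projectors. The homogeneous part is a Lindblad generator with a loss term. Its propagator is positive and does not increase the trace, so it does not increase the trace norm of a Hermitian matrix. Therefore
\begin{align}
|X(\infty)|=|\tr\hat X(\infty)|\leq\sum_i\|\hat\epsilon_i\|_1\int|D_i|\,\dd t\leq\frac{61+n}{61-n}\,\frac{\cE}{\Lambda}\,.\label{eq:flavor}
\end{align}

\vspace{0.2cm}\noindent{\bf Spectator processes}\vspace{0.15cm}

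Spectator reactions~\cite{BP} spread the asymmetry over all SM species. Let $\hat X_A$ be the comoving asymmetry of the species $A=Q,u,d,\ell,e,H$, which is a $3\times3$ flavor matrix for the fermions. The ideal-gas susceptibilities are $\chi_AT^2/6$, with $\chi_A=6,3,3,2,1,4$. The free energy stored in the asymmetries is proportional to
\begin{align}
\|X\|^2\equiv\sum_A\frac{\tr\hat X_A^2}{\chi_A}\,.
\end{align}
We allow any linear network of washout and spectator reactions, with any time-dependent rates, that conserves hypercharge and obeys the second law. The latter means that $\|X\|$ does not increase in the absence of the source.

One decay adds $\hat\epsilon_i$ to the lepton doublets and $\tr\hat\epsilon_i$ to the Higgs doublet, up to a common sign. The squared norm of this source is $\frac12\tr\hat\epsilon_i^2+\frac14(\tr\hat\epsilon_i)^2\leq\frac34\|\hat\epsilon_i\|_1^2$. Thus
\begin{align}
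\|X(\infty)\|\leq\frac{\sqrt3}{2}\sum_i\|\hat\epsilon_i\|_1\int|D_i|\,\dd t\,.
\end{align}
The total hypercharge vanishes, so $B-L=\sum_A(b_A-\lambda Y_A)\tr\hat X_A$ for every $\lambda$. Here $b_A$ and $Y_A$ are the $B-L$ charge and hypercharge. Summing over three generations and one Higgs doublet gives $\sum\chi b^2=13$, $\sum\chi bY=8$ and $\sum\chi Y^2=11$. The Cauchy--Schwarz inequality with $\lambda=8/11$ yields
\begin{align}
(B-L)^2\leq(13-16\lambda+11\lambda^2)\,\|X\|^2=\frac{79}{11}\,\|X\|^2\,.
\end{align}
This multiplies the bound~\eqref{eq:flavor} by $\sqrt{237/44}$.

\vspace{0.2cm}\noindent{\bf The bound and its saturation}\vspace{0.15cm}

We have shown that
\begin{align}
\boxed{\;|X(\infty)|\leq C\,\frac{\cE}{\Lambda}\,,\qquad\Te\geq T_\mathrm{min}\equiv\frac{4\Lambda\YB}{3\cs\,C}\,,\;}\label{eq:cost}
\end{align}
where the second inequality follows from eqs.~\eqref{eq:Teff} and \eqref{eq:B}, and
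\begin{align}
C=\begin{cases}
1&\text{one flavor},\\[2pt]
(61+n)/(61-n)&\text{flavor density matrix},\\[2pt]
\sqrt{237/44}\;(61+n)/(61-n)&\text{flavor and arbitrary spectators}.
\end{cases}
\end{align}
For $n=1$ these values are $1$, $31/30$ and $2.40$. With eq.~\eqref{eq:DI} and $m_3=0.05$~eV we have $T_\mathrm{min}=3.33\times10^6~\mathrm{GeV}/C$. Eq.~\eqref{eq:Nk} then becomes
\begin{align}
N_k\geq48.64+\frac16\ln\frac{r}{0.01}+\frac13\ln\frac{V_k}{\xi\rho_\mathrm{end}}-\frac13\ln\frac{C\,m_3}{0.05~\mathrm{eV}}\,.\label{eq:floor}
\end{align}
No RHN mass, inflaton mass or coupling appears. Flavor coherence lowers the floor by at most $0.011$ e-folds, and spectators by less than $0.3$.

The value $C=1$ cannot be improved. Take $m_\nu=\mathrm{diag}(0,m_2,m_3)$ and $u=e^{-i\pi/4}(0,0,1)^T$. The contribution of the lightest RHN to $m_\nu$ is proportional to $uu^T$. The remainder has rank two and can be supplied by the two heavier RHNs. Eq.~\eqref{eq:epshat} gives $\epsilon=M_N/\Lambda$. For $\phi\to NN$ in a quadratic minimum,
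\begin{align}
X(\infty)=\kappa\,\frac{2M_N}{M_\phi}\,\frac{\cE}{\Lambda}\,,
\end{align}
which approaches $\cE/\Lambda$ as $M_N\to M_\phi/2$ with negligible washout.

Washout is indeed negligible at this point for $M_\phi\sim10^{13}$~GeV. Choose $\Gamma_\phi\ll\Gamma_N$ such that $\Te\simeq T_\mathrm{min}$, and set $t_1=10^{-3}/\Gamma_\phi$ in eq.~\eqref{eq:kappa}. After $t_1$ the temperature is of order $10^7$~GeV or lower. Inverse decays are then suppressed by $e^{-M_N/T}$, and $\Delta L=2$ scatterings are far out of equilibrium. Hence $\kappa\gtrsim0.999$.

\subsection{The ceiling: Pauli exclusion}\label{sec:ceiling}

We now specialize to neutrino reheating proper. We assume that
\begin{itemize}
\item[(i)] the minimum is quadratic and the inflaton decays only into RHN pairs, so that $\sigma_i=0$ for $p>M_\phi/2$;
\item[(ii)] an occupied state empties at a bounded rate, $\gamma_i(1-f_i^\eq)\leq\bar\Gamma$ for $p\leq M_\phi/2$.
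\end{itemize}
The size of $\sigma_i$, and thus of the inflaton coupling, is unrestricted.

A comoving mode can receive particles only after the time $t_p\geq\tI$ at which it first has $p\leq M_\phi/2$. Integrating eq.~\eqref{eq:f} and using $0\leq f_i\leq1$ gives
\begin{align}
\int_{t_p}^t\sigma_i\,\dd t'\leq1+\bar\Gamma\,(t-t_p)\,.
\end{align}
The modes with $p\leq M_\phi/2$ have total density $nM_\phi^3/24\pi^2$, and each inflaton fills two of them. Summing over modes, the surviving fraction $x=\cN_\phi/\cN$ satisfies
\begin{align}
1-x\leq\frac{\rho_\mathrm{F}}{\cE}\Big[a^3+\bar\Gamma\int_{\tI}^ta^3\,\dd t'\Big]\,,\qquad\rho_\mathrm{F}\equiv\frac{nM_\phi^4}{48\pi^2}\,.\label{eq:fermi}
\end{align}

Set $x=1$ for $a<a(\tI)$, and define the running mean $\bar x(a)=a^{-1}\int_0^ax\,\dd a'$. It is continuous and non-increasing, and goes from $1$ to $0$. The RHNs and the bath have pressure at most one third of their energy density. Therefore $\dd(a^4\rho)/\dd a=a^3(\rho-3P)\geq\cE x$, and
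\begin{align}
a^4\rho\geq\cE\,a\,\bar x(a)\,.\label{eq:a4}
\end{align}
Write $\bar\rho=\cE/a^3$ and $\bar H=(\bar\rho/3\MP^2)^{1/2}$. Eq.~\eqref{eq:a4} says that $H\geq\bar H\bar x^{1/2}$. Since $\bar H\propto a^{-3/2}$ and $\bar x$ is non-increasing, $\int a^3\dd t'\leq\frac29a^3/(\bar H\bar x^{1/2})$. Hence
\begin{align}
1-x\leq\frac{\rho_\mathrm{F}}{\bar\rho}\Big[1+\frac29\,\frac{\bar\Gamma}{\bar H\,\bar x^{1/2}}\Big]\,.
\end{align}
At fixed $\bar x$ the two terms scale as $a^3$ and $a^{9/2}$. Averaging over scale factors from $0$ to $a$, and using the monotonicity of $\bar x$ again, gives
\begin{align}
1-\bar x\leq\frac{\rho_\mathrm{F}}{\bar\rho}\Big[\frac14+\frac{4}{99}\,\frac{\bar\Gamma}{\bar H\,\bar x^{1/2}}\Big]\,.
\end{align}

Evaluate this at the scale factor $a_*$ where $\bar x=3/4$. Define
\begin{align}
y=\frac{\bar\rho(a_*)}{\rho_\mathrm{F}}\,,\qquad b=\frac{\bar\Gamma}{5H_\mathrm{F}}\,,\qquad H_\mathrm{F}=\Big(\frac{\rho_\mathrm{F}}{3\MP^2}\Big)^{1/2}=\frac{\sqrt n\,M_\phi^2}{12\pi\MP}\,.
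\end{align}
Since $32/(99\sqrt3)<1/5$, we find $y\leq1+b/\sqrt y$. This forces $y\leq1+b^{2/3}$, because a larger $y$ would have $b/\sqrt y\leq b^{2/3}$.

The quantity $a^4\rho$ never decreases, so by eq.~\eqref{eq:a4} the final bath has $a^4\rho_\mathrm{R}\geq\frac34\cE a_*$. Its comoving entropy is $\frac43(\pi^2g_*/30)^{1/4}(a^4\rho_\mathrm{R})^{3/4}$, and can only grow afterwards. Eq.~\eqref{eq:Teff} then gives $\Te\leq(4/3)^{3/4}(30\,y\rho_\mathrm{F}/\pi^2g_*)^{1/4}$, or
\begin{align}
\boxed{\;\Te\leq T_\mathrm{max}\equiv0.11\,n^{1/4}M_\phi\bigg[1+\Big(\frac{12\pi\,\bar\Gamma\MP}{5\sqrt n\,M_\phi^2}\Big)^{2/3}\bigg]^{1/4}.\;}\label{eq:Tmax}
\end{align}
For long-lived RHNs, $\bar\Gamma\ll H_\mathrm{F}$, this is $0.11\,n^{1/4}M_\phi$. For short-lived ones it grows only as $\bar\Gamma^{1/6}$. A tenfold increase of $\bar\Gamma$ therefore raises the ceiling on $N_k$ by at most $0.13$.

Ref.~\cite{Zhang25} takes $N_\mathrm{RH}=0$ when $\Gamma_N\gg\Gamma_\phi$, and finds $T_\mathrm{RH}\simeq3\times10^{15}$~GeV. That choice also requires the inflaton to decay within a Hubble time of the end of inflation. For $M_\phi=3\times10^{13}$~GeV one has $\rho_\mathrm{end}/\rho_\mathrm{F}\sim10^{12}$, and eq.~\eqref{eq:Tmax} excludes this for perturbative decays. The asymmetries of order $10^{-5}$ to $10^{-4}$ found in that limit are thus not reached with $\epsilon=10^{-6}$. Without washout, the prompt and delayed scenarios predict the same $n_s$ for the same $\epsilon$.

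\section{The $\YB$-$n_s$ relation and its endpoints}\label{sec:examples}

We take $n=1$, $m_3=0.05$~eV and $C=\xi=1$. For the ceiling we use $\bar\Gamma=M_\phi/16\pi$, the largest vacuum width for a neutrino Yukawa coupling of unity and $M_N\leq M_\phi/2$. This is about forty times or more the seesaw width $m_3M_N^2/8\pi v^2$ in the models below, which leaves room for thermal corrections.

The inflationary quantities are evaluated at first order in slow roll, with $\rho_\mathrm{end}=\frac32V_\mathrm{end}$ at $\epsilon_V=1$. Unlike the inequalities of section~\ref{sec:NRH}, the numbers below inherit this approximation. An offset of one e-fold would shift $n_s$ by about $8\times10^{-4}$ and the normalization of $\YB(n_s)$ by $e^3$. Table~\ref{tab} lists the solutions of eq.~\eqref{eq:Nk} at $\Te=T_\mathrm{min}$ and $\Te=T_\mathrm{max}$.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
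Potential&$N_k$&$n_s$&$r$&$T_\mathrm{max}$ [GeV]\\
\midrule
Quadratic&50.5 -- 55.5&0.961 -- 0.964&0.157 -- 0.143&$9\times10^{12}$\\
Starobinsky&48.8 -- 53.9&0.961 -- 0.964&0.0044 -- 0.0036&$1.6\times10^{13}$\\
Natural, $f=7\MP$&50.3 -- 55.2&0.957 -- 0.960&0.090 -- 0.077&$9\times10^{12}$\\
Natural, $f=5\MP$&50.0 -- 54.9&0.948 -- 0.950&0.049 -- 0.039&$8\times10^{12}$\\
\bottomrule
\end{tabular}
\caption{Windows for neutrino reheating. In each range the first entry is the baryon-number floor and the second is the Pauli ceiling.}\label{tab}
\end{table}

\subsection{Example 1: Quadratic potential}

For $V=\frac12M_\phi^2\phi^2$,
\begin{align}
1-n_s=\frac{4}{2N_k+1}\,,\qquad r=\frac{16}{2N_k+1}\,,\qquad\frac{V_k}{V_\mathrm{end}}=2N_k+1\,.
\end{align}
The scalar amplitude fixes $M_\phi\simeq1.5\times10^{13}$~GeV at the ceiling. The whole window has $r>0.14$ and is excluded by eq.~\eqref{eq:data}.

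\subsection{Example 2: Starobinsky model}

For $V=\frac34M_\phi^2\MP^2(1-e^{-\sqrt{2/3}\,\phi/\MP})^2$, set $F=e^{\sqrt{2/3}\,\phi_k/\MP}$. Then
\begin{align}
N_k=\frac34(F-\ln F)-1.040\,,\qquad1-n_s=\frac{8(F+1)}{3(F-1)^2}\,,\qquad r=\frac{64}{3(F-1)^2}\,.
\end{align}
Also $M_\phi=2H_kF/(F-1)$ and $V_k/\rho_\mathrm{end}=2.32\,(1-1/F)^2$. Eq.~\eqref{eq:master} becomes
\begin{align}
\YB=1.3\times10^{-76}\;\epsilon_\mathrm{eff}\,(F-1)\,F^{-5/4}\,e^{9F/4}\,,\label{eq:star}
\end{align}
which gives $\YB$ as a function of $n_s$ for every pair of decay rates.

The floor lies at $F=70.7$ and the ceiling at $F=77.6$, where $T_\mathrm{max}\simeq0.53M_\phi$. Hence
\begin{align}
48.8\lesssim N_k\lesssim53.9\,,\qquad0.961\lesssim n_s\lesssim0.964\,.
\end{align}
With generic matter-like reheating the range is $0.954$ to $0.965$~\cite{Chavez}, and instantaneous reheating has $N_k\simeq55.6$. The ceiling is $1.2\sigma$ below the CMB value in eq.~\eqref{eq:data}, and $2.9\sigma$ below the value that includes DESI.

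The benchmark $\epsilon=10^{-6}$ of ref.~\cite{Zhang25} is one interior point of the window, with $N_k=51.2$ and $n_s=0.962$. That paper quotes $0.961$ for this point because it uses $n_s=1-2/N_k$, so the agreement with our floor is accidental.

\subsection{Example 3: Natural inflation}

For $V=M_\phi^2f^2[1+\cos(\phi/f)]$, set $\nu=\MP^2/f^2$. Then
\begin{align}
r=\frac{8\nu}{(1+\nu/2)\,e^{\nu N_k}-1}\,,\qquad1-n_s=\nu+\frac r4\,,\qquad\frac{V_k}{V_\mathrm{end}}=1+\frac2\nu\big(1-e^{-\nu N_k}\big)\,.
\end{align}
At fixed $f$, raising $N_k$ lowers $r$ and raises $n_s$. The ceiling therefore removes the end of each curve that is closest to the data. Both entries in table~\ref{tab} violate the limit on $r$ in eq.~\eqref{eq:data}.

The general results apply equally to the Coleman--Weinberg potential of ref.~\cite{Zhang25}. Its slow-roll functions require numerical inversion, and we have not evaluated that window.

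\section{Discussions and conclusions}\label{sec:conclusion}

Counting baryons instead of entropy removes the thermal history from the $\YB$-$n_s$ relation. The result, eq.~\eqref{eq:master}, holds for all decay rates, and washout enters only through the average~\eqref{eq:avg}. Energy conservation bounds $N_k$ from below. With one flavor and the lightest RHN, each baryon requires at least $\Lambda/\cs\simeq3\times10^{16}$~GeV of the comoving energy left by inflation. Flavor and spectator effects reduce this by at most a factor $2.4$. Pauli exclusion bounds $N_k$ from above, and the two bounds leave a window of about five e-folds.

The floor is a statement about the kinetic equations of section~\ref{sec:kin} and their flavored extensions. These omit field-dependent RHN masses, thermal corrections to $\hat\epsilon_i$, RHN oscillations and helicity asymmetries, and off-shell sources of lepton number~\cite{Clery}. The numerical value~\eqref{eq:DI} also requires that corrections from the heavier RHNs be small, which fails near degeneracy or with large cancellations in the seesaw~\cite{Hambye}. If the heavier RHNs are populated, eq.~\eqref{eq:cost} still holds, but $\Lambda$ must be computed from eq.~\eqref{eq:Lambda}. The mass $m_3$ should be evaluated at the scale $M_N$, and a 30\% change in it moves the floor by about $0.1$ e-folds.

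The ceiling requires assumptions (i) and (ii), and we do not claim that its constant is optimal. An early non-perturbative stage can populate momenta above $M_\phi/2$. If it leaves a fraction $\zeta$ of the inflatons, the proof can be restarted afterwards, since it uses only $f_i\geq0$ and $\rho\geq\rho_\phi$ at the starting time. The ceiling on $N_k$ then rises by $\frac13\ln(1/\zeta)$. Efficient decays to bosons, including loop-induced ones~\cite{Chavez}, lie outside assumption (i). If the inflaton coupling is large enough to deform the potential, the bounds on $\Te$ are unchanged, but table~\ref{tab} must be recomputed.

Within these assumptions the framework can be excluded from either side. For a given potential, a measured $n_s$ below the floor rules out hierarchical leptogenesis from the lightest RHN, whether thermal or non-thermal. A value above the ceiling rules out perturbative neutrino reheating. A value inside the window determines $\epsilon_\mathrm{eff}$ through eq.~\eqref{eq:master}.

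\end{document}
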